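\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\E}{\mathbb{E}}
\setlist{leftmargin=7mm,itemsep=1pt}

\title{Optimal Transaction Fee Mechanisms for Finite Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transaction fee mechanism (TFM) sells the $B$ slots of a block. One would like it to be incentive compatible for users (UIC), for the miner (MIC), and for coalitions of the miner with up to $c$ users ($c$-SCP). Chung and Shi proved that a TFM with these properties confirms nothing. They also showed that their burning second-price auction confirms roughly a $\gamma/c$ fraction of the block, provided that an unconfirmed fake or overbid transaction costs $\gamma$ times the amount of the overbid. They left the optimal tradeoff open. We determine it for every $B$, every $c$, and every $\gamma\in[0,1]$.
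\begin{itemize}
\item {\it How many transactions can be confirmed?} The largest expected number that a possibly randomized TFM can guarantee is exactly
\[
B-\sum_{r=1}^{B}\ \prod_{j=r}^{B-1}\Big(1-\frac{\gamma}{\min(c,j)}\Big).
\]
At $\gamma=0$ we recover the Chung--Shi impossibility. For $\gamma>0$, at most $c/\gamma$ slots are lost, however large the block is.
\item {\it How much can the miner be paid?} We find the exact Pareto frontier between confirmed transactions and miner revenue. Each point on it is attained by a second-price auction with a random number of winners. The matching impossibility does not assume MIC.
\item {\it Are burning and randomness needed?} One of these auctions burns nothing, resists coalitions of every size, and has asymptotically optimal welfare. On the other hand, for $\gamma<1$ no deterministic TFM satisfying UIC and $1$-SCP confirms anything.
\end{itemize}
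\end{abstract}

\section{Introduction}

Block space is sold in an auction whose auctioneer, the miner, is itself strategic. The miner can ignore bids, invent bids, and sign side contracts with bidders. Following Roughgarden~\cite{Rou21} and Chung and Shi~\cite{CS23}, we ask that honest behavior be optimal for each user (UIC), for the miner (MIC), and for every coalition of the miner with at most $c$ users ($c$-SCP).

\paragraph{The finite-block impossibility.}
The main theorem of Chung and Shi~\cite[Theorem 1.1]{CS23} says that if the block size $B$ is finite, a TFM satisfying UIC and $1$-SCP never confirms a transaction. This assumes that a losing bid is free. Since a posted transaction may be confirmed later, they also introduced {\it $\gamma$-strict utility}, under which an unconfirmed bid $b$ of true value $v<b$ costs its owner $\gamma(b-v)$. Their impossibility is the case $\gamma=0$. For $\gamma>0$, their burning second-price auction has all three properties, but it confirms at most $\gamma(B-1)/c$ transactions. Their negative results for $\gamma>0$ cover only deterministic mechanisms and mechanisms that confirm every included bid. To our knowledge, later work has neither improved the efficiency of this auction nor bounded that of general mechanisms for $\gamma>0$.

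\paragraph{\underline{Open question 1:}}
{\it What does the finite-block impossibility become when $\gamma>0$?} In particular, must a constant fraction of the block be wasted whenever $\gamma<1$ or $c>1$?

\paragraph{\underline{Open question 2:}}
{\it Which mechanisms are optimal when both block utilization and burnt money are taken into account?} Chung and Shi~\cite[Section 8]{CS23} ask whether their auction is.

\subsection{Our Results and Contributions}

\subsubsection{A Tight Finite-Block Impossibility for Every $\gamma$}

A TFM has {\it throughput} $\tau$ if it confirms at least $\tau$ bids in expectation whenever the bids are sufficiently many and sufficiently high (Definition~\ref{def:achieve}). Let
\[
f_r^*=1-\prod_{j=r}^{B-1}\Big(1-\frac{\gamma}{\min(c,j)}\Big)\quad(1\le r\le B),
\qquad K^*=\sum_{r=1}^B f_r^* .
\]

\begin{theorem}[Tight finite-block impossibility]\label{thm:main}
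Let $B,c\ge1$ and $\gamma\in[0,1]$. Suppose that a possibly randomized TFM with block size $B$ satisfies UIC and $c$-SCP under $\gamma$-strict utility. Then
\begin{enumerate}[label=(\alph*)]
\item on every bid vector, every bid is confirmed with probability at most $f_1^*$; and
\item its throughput is at most $K^*$.
\end{enumerate}
Both bounds are attained: some TFM satisfies UIC, MIC, and $c$-SCP under $\gamma$-strict utility and always confirms the $r$-th highest bid with probability $f_r^*$.
\end{theorem}

When $\gamma=0$ we have $f_1^*=0$, so part (a) is the theorem of Chung and Shi. When $\gamma>0$, the bound $1-f_r^*\le(1-\gamma/c)^{B-r}$ gives
\[
K^*\ge B-\frac c\gamma,\qquad\text{and for $c=1$,}\qquad K^*=B-\frac{1-(1-\gamma)^B}{\gamma}.
\]
For example, with $B=1000$, $c=2$, and $\gamma=0.1$, the burning second-price auction confirms at most $49$ transactions, whereas the optimum is at least $980$.

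\subsubsection{The Exact Tradeoff between Throughput and Miner Revenue}

A TFM has {\it revenue rate} $\rho$ if, under the same conditions, the miner earns in expectation at least $\rho$ times the $B$-th highest bid. The burning second-price auction has a guarantee of this form. For a real parameter $k\in[1,B]$, put $m_j=\min(c,j)$ and $\alpha_j=\min(1,\max(0,k-j))$, and define
\begin{gather}
g_r(k)=\prod_{j=r}^{B-1}\Big(1-\frac{\gamma\alpha_j}{m_j}\Big),\qquad f_r(k)=1-g_r(k),\qquad K(k)=\sum_{r=1}^Bf_r(k),\label{eq:fg}\\
V(k)=\gamma\sum_{r=2}^Bg_r(k)=\gamma\big(B-1+f_1(k)-K(k)\big).\label{eq:V}
\end{gather}
The function $K$ is nondecreasing, from $K(1)=0$ to $K(B)=K^*$, and $V$ is nonincreasing. Both are continuous, and linear between consecutive integers. Call $k$ {\it admissible} if $V(k)\le K(k)$. The value $k=B$ is always admissible, by~\eqref{eq:d} below.

\begin{theorem}[The Pareto frontier]\label{thm:frontier}
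Let $B,c\ge1$, $\gamma\in[0,1]$, and $\tau,\rho\ge0$. For block size $B$ and $\gamma$-strict utility, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Some TFM satisfying UIC and $c$-SCP has throughput $\tau$ and revenue rate $\rho$.
\item Some TFM satisfying UIC, MIC, and $c$-SCP has throughput $\tau$ and revenue rate $\rho$.
\item There is an admissible $k$ with $\tau\le K(k)$ and $\rho\le V(k)$.
\end{enumerate}
\end{theorem}

On a long vector of equal bids $v$, the optimal mechanism with parameter $k$ collects $K(k)v$ in expectation, pays the miner $V(k)v$, and burns the difference.

\subsubsection{The Roles of Burning and Randomness}

The {\it welfare} is the total utility of the users and the miner, that is, the value of the confirmed transactions minus the money burnt. A TFM has {\it welfare ratio} $\lambda$ if its expected welfare is always at least $\lambda$ times the sum of the $B$ highest bids.

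\begin{corollary}[Optimal welfare without burning]\label{cor:welfare}
Under $\gamma$-strict utility, UIC and $1$-SCP force the welfare ratio to be at most $\frac{\gamma}{1+\gamma}$. There is a TFM that burns nothing, satisfies UIC, MIC, and $c$-SCP for all $c$ at once, and has welfare ratio $\frac{\gamma}{1+\gamma}(1-B^{-1-\gamma})$. For $\gamma=1$ and $B\ge2$ it attains the optimal ratio $1/2$.
\end{corollary}

Chung and Shi~\cite[Theorem 1.3]{CS23} showed that for $c\ge2$, a deterministic TFM cannot confirm two bids. If $\gamma<1$ then $f_1^*<1$, so Theorem~\ref{thm:main}(a) rules out even one confirmed bid, already for $c=1$.

\begin{corollary}[Necessity of randomness]
If $\gamma<1$ and the block size is finite, a deterministic TFM satisfying UIC and $1$-SCP under $\gamma$-strict utility never confirms a transaction.
\end{corollary}

\section{Technical Roadmap}

\subsection{The Random-Supply Second-Price Auction}\label{sec:mech}

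Suppose that the bid of rank $r$ is confirmed with probability $f_r=1-g_r$ and makes the usual truthful payment. How fast should the miner's revenue grow with the bid of rank $j+1$? Inflating that bid by one unit costs its owner $\gamma g_{j+1}$, so the rate should be at most $\gamma g_{j+1}$. Lowering it by one unit saves each of the $j$ higher bidders $f_j-f_{j+1}$, and a coalition may contain $m_j$ of them. This suggests the constraint
\[
m_j(f_j-f_{j+1})\le\gamma g_{j+1}.
\]
Starting from $f_B=0$ and making every constraint tight gives $f_r^*$. The parameter $k$ starts the recursion at an earlier rank, which leaves more losing bids on which the miner can be paid.

\begin{mdframed}
\begin{center}{\bf The random-supply second-price auction}\end{center}
\noindent{\bf Parameters:} $B$, $c$, $\gamma$, and an admissible $k$. Write $f_r=f_r(k)$ and $g_r=g_r(k)$.

\medskip\noindent{\bf Mechanism:}
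\begin{itemize}
\item {\it Inclusion rule.} Include the $B$ highest bids $b_1\ge\dots\ge b_B$, with ties broken by position. Pad a short block with zeros at the end.
\item {\it Confirmation rule.} Using on-chain randomness, draw $J\in\{0,\dots,B-1\}$ with $\Pr[J\ge r]=f_r$. Confirm $b_1,\dots,b_J$.
\item {\it Payment rule.} Each confirmed bid pays $b_{J+1}$.
\item {\it Miner revenue rule.} Let
\[
\mu=\gamma\sum_{r=2}^Bg_rb_r,\qquad \Pi=\sum_{j=1}^{B-1}j(f_j-f_{j+1})\,b_{j+1}.
\]
The miner receives the fraction $\mu/\Pi$ of the payments (nothing if $\Pi=0$). The rest is burnt.
\end{itemize}
\end{mdframed}

Here $\Pi$ is the expected total payment, so the expected revenue is $\mu$. By~\eqref{eq:fg} we have $m_j(f_j-f_{j+1})=\alpha_j\gamma g_{j+1}$. Hence, for every $k$,
\begin{equation}\label{eq:d}
\Pi-\mu=\sum_{j=1}^{B-1}d_jb_{j+1},\qquad K(k)-V(k)=\sum_{j=1}^{B-1}d_j,\qquad\text{where } d_j=\gamma g_{j+1}\Big(\frac{j\alpha_j}{m_j}-1\Big).
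\end{equation}
For $k=B$, every $d_j$ is nonnegative. For $\gamma=c=1$ and integer $k$, the mechanism is the deterministic burning second-price auction, which is therefore Pareto optimal.

\subsection{Why No Mechanism Does Better}

For $\gamma>0$, the UIC constraints of a randomized mechanism no longer imply monotonicity or Myerson's payment formula~\cite{Mye81}. We use congestion instead. If there are more than $B$ bids, every block omits somebody, and a coalition with that user would like the block to maximize revenue. Starting from this, we show that revenue depends only on the top $B$ bids and that the $B$-th highest bidder has zero utility. Adding copies of one high bid then reproduces the recursion above and proves Theorem~\ref{thm:main}(a).

For part (b) we need a single bid vector on which all ranks are controlled together. We let a price floor rise steadily under $B-1$ users. A user reached by the floor jumps ahead by a geometric amount, and the users' jump lengths are on widely separated scales. The rate at which a user gains utility from its own jumps bounds its confirmation probability. In the long run this gain is lost to the movement of the lower bids, and $c$-SCP limits such losses. A weighted sum of the resulting inequalities gives exactly $K^*$.

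For Theorem~\ref{thm:frontier}, we bound revenue in two ways in terms of the largest confirmation probability $u$. One bound decreases with $u$, the other increases with $u$, and they meet on the frontier.

\subsection{Additional Related Work}

\paragraph{Transaction fee mechanisms.}
The finite-block impossibility has been extended in other directions, with losing bids free of charge. Shi, Chung, and Wu~\cite{SCW23} bound welfare under approximate incentive compatibility, and study mechanisms assisted by multi-party computation. Chung, Roughgarden, and Shi~\cite{CRS24} and Gafni and Yaish~\cite{GY24} prove impossibilities for Roughgarden's notion of collusion resilience. Zhang, Park, and Wu~\cite{ZPW26} consider deviations that harm honest players at no cost. Under $\gamma$-strict utility, Tang and Yao~\cite{TY23} adapt the burning second-price auction to long-lived proof-of-stake miners; their variant does not confirm more transactions.

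\paragraph{Techniques we build on.}
From Chung and Shi~\cite{CS23} we take the ideas of comparing a user's incentives with those of its coalition with the miner, flooding the mempool with equal bids, and paying the miner $\gamma$ times the losing bids. Lemma~\ref{lem:congested} is related to the indifference argument in their Section~7, which assumes MIC. The allocation and expected payments of our auction are those of a VCG position auction~\cite{EOS07,Var07}, and viewing such an auction as a mixture of multi-unit auctions is standard~\cite{HY11}. The link between user surplus and allocation under a constant hazard rate is familiar from money burning~\cite{HR08}. Inequality~\eqref{eq:pareto} is Myerson's virtual-value calculation~\cite{Mye81}.

\section{Definitions}

We work in the model of~\cite{CS23}.

\paragraph{Transaction fee mechanism.}
Each user has one transaction, and bids and true values range over $[0,\infty)$. A {\it block} is a sequence of at most $B$ bids, possibly subject to a validity rule. Given a bid vector $\bfb$ of any finite length, the miner's possibly randomized {\it inclusion rule} forms a block from its entries. The blockchain then applies the {\it confirmation}, {\it payment}, and {\it miner revenue} rules, using coins tossed after the block is fixed. These rules, and validity, depend only on the sequence of amounts in the block and not on identities. An unconfirmed bid pays nothing, a confirmed bid pays at most its amount, and the miner receives at most the total payment. For the honest execution on $\bfb$, we write $x_i(\bfb)$ for user $i$'s confirmation probability, $p_i(\bfb)$ for its expected payment, and $\mu(\bfb)$ for the expected revenue. The $B$-th highest bid is $b_{(B)}$.

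\paragraph{Strategic behavior and utility.}
A strategic player is a user, the miner, or the miner together with some users. After seeing the other bids, it may misreport its users' values and add fake bids, which have value $0$. If it contains the miner, it may also form any valid block from the available bids. Its {\it $\gamma$-strict utility} is the revenue (if it contains the miner) plus one term for each of its bids. A bid $b$ of value $v$ contributes $v$ minus its payment if confirmed, and $-\gamma\max(0,b-v)$ otherwise.

\begin{definition}[Incentive compatibility]
A TFM is UIC, MIC, or $c$-SCP if, whatever the other bids are, honest behavior maximizes the expected utility of, respectively, each user, the miner, or each coalition of the miner with between $1$ and $c$ users.
\end{definition}

\begin{definition}[Throughput and revenue rate]\label{def:achieve}
A TFM has throughput $\tau$ and revenue rate $\rho$ if there exist $n$ and $T$ such that $\sum_ix_i(\bfb)\ge\tau$ and $\mu(\bfb)\ge\rho\, b_{(B)}$ for every $\bfb$ consisting of at least $n$ bids, all at least $T$. We may always take $n>B$ and $T\ge1$ to be integers.
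\end{definition}

Allowing $n$ and $T$ strengthens the impossibilities, which thereby cover reserve prices. Our mechanisms meet their guarantees on every vector of at least $B$ bids.

\section{Impossibility Results}

Throughout this section, fix a TFM that satisfies UIC and $c$-SCP under $\gamma$-strict utility.

\subsection{The Structure of Congested Bid Vectors}

Call $\bfb$ {\it congested} if it has more than $B$ bids. We use the following notation.
\begin{itemize}
\item $U_i(\bfb)=b_ix_i(\bfb)-p_i(\bfb)\ge0$ is the honest utility of user $i$.
\item $R(\bfb)$ is the largest expected revenue of a valid block formed from $\bfb$.
\item $\Phi_S(\bfb)$ is the largest expected joint utility of the miner and the users in $S$ over these blocks, when the true values are $\bfb$. We write $\Phi_i$ for $\Phi_{\{i\}}$.
\end{itemize}
Both maxima are over finite sets, ignore the order of $\bfb$, and can only grow when bids are added. A block is {\it possible} if the honest inclusion rule selects it with positive probability.

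\begin{lemma}\label{lem:congested}
Let $\bfb$ be congested. Then $\mu(\bfb)=R(\bfb)$, and
\[
\Phi_S(\bfb)=R(\bfb)+\sum_{i\in S}U_i(\bfb)\qquad\text{whenever }1\le|S|\le c.
\]
A user omitted from some possible block has utility $0$, and users with equal bids have equal utility.
\end{lemma}
\begin{proof}
The coalition's honest utility $\mu+\sum_{i\in S}U_i$ is an average over possible blocks, each worth at most $\Phi_S$. By $c$-SCP this average is at least $\Phi_S$. So it equals $\Phi_S$, and every possible block attains $\Phi_S$. Take a possible block and any user $j$ that it omits; at least one such user exists. The block's revenue is then $\Phi_j$. Also $\Phi_j\ge R$, because a truthful user has nonnegative utility in every block. Hence the block's revenue is $R=\Phi_j$. This gives $\mu=R$ and $U_j=0$. Finally, $U_i=\Phi_i-R$ depends only on $b_i$ and the multiset of bids.
\end{proof}

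\begin{lemma}[Changing one bid]\label{lem:one}
Fix $\bfb_{-i}$ with at least $B$ bids. Regard $x=x_i$, $U=U_i$, $R$, and $\Phi=\Phi_i=R+U$ as functions of user $i$'s bid. For $s<v$ and $F\in\{U,\Phi\}$,
\begin{equation}\label{eq:sandwich}
(v-s)\,x(s)\le F(v)-F(s)\le(v-s)\big(\gamma+(1-\gamma)x(v)\big).
\end{equation}
Consequently $U$ and $\Phi$ are nondecreasing, and $U$, $\Phi$, and $R$ are $1$-Lipschitz. Moreover,
\begin{equation}\label{eq:slope}
R(v)-R(s)\le\gamma\big(v-s-(U(v)-U(s))\big),
\end{equation}
and $R(v)\le o(v)$ as $v\to\infty$.
\end{lemma}
\begin{proof}
With true value $v$, bidding $s$ yields $F(s)+(v-s)x(s)$. With true value $s$, bidding $v$ yields $F(v)-(v-s)\big(x(v)+\gamma(1-x(v))\big)$. So UIC and $1$-SCP give~\eqref{eq:sandwich}. The increments of $U$ and $\Phi$ lie in $[0,v-s]$, which gives the monotonicity and Lipschitz claims.

Divide $[s,v]$ by points $s=s_0<\dots<s_N=v$ with spacing $\delta$. By~\eqref{eq:sandwich},
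\[
\Phi(v)-\Phi(s)\le\gamma(v-s)+(1-\gamma)\,\delta\sum_{j=1}^Nx(s_j)\le\gamma(v-s)+(1-\gamma)\big(U(v)-U(s)+\delta\big).
\]
Let $\delta\to0$ and subtract $U(v)-U(s)$ to get~\eqref{eq:slope}.

Given $\eta>0$, choose $s$ with $x(s)\ge\sup x-\eta$. For $v>s$, user $i$'s payment is $vx(v)-U(v)\le vx(v)-(v-s)x(s)\le\eta v+s$. The other users pay at most their fixed bids. Hence $R(v)\le\eta v+O(1)$.
\end{proof}

\begin{lemma}[Low bids do not matter]\label{lem:top}
Let $\bfb$ be congested.
\begin{enumerate}[label=(\alph*)]
\item $R(\bfb)$ depends only on the $B$ highest bids.
\item $U_i(\bfb)\le\max(0,\,b_i-b_{(B)})$ for every $i$.
\item If at least $B-1$ bids are strictly higher than $b_i$, then $x_i(\bfb)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Two congested vectors with the same top $B$ bids can be extended to the same multiset by adding bids that are at most $b_{(B)}$. So it suffices to show $R(\bfb')\le R(\bfb)$ when $\bfb'$ is $\bfb$ with one new bid $v\le b_{(B)}$.

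Take a possible block for $\bfb'$; its revenue is $R(\bfb')$. If it omits the new bid, we are done. Otherwise it omits an old user $j$ with $b_j\ge v$, and so $\Phi_j(\bfb')=R(\bfb')$. The same block can be formed from $(\bfb_{-j},v)$, with $j$ supplying the bid $v$. Therefore
\[
\Phi_j(\bfb)\le\Phi_j(\bfb')=R(\bfb')\le R(\bfb_{-j},v)\le\Phi_j(\bfb_{-j},v).
\]
If $b_j=v$, this includes the desired inequality. If $b_j>v$, the nondecreasing function $\Phi_j(\bfb_{-j},\cdot)$ must equal $R(\bfb')$ on all of $[v,b_j]$. By~\eqref{eq:sandwich}, $x_j(\bfb_{-j},\cdot)$ vanishes on $[v,b_j)$, and hence so does $U_j(\bfb_{-j},\cdot)$. By continuity $U_j(\bfb)=0$. Thus $R(\bfb)=\Phi_j(\bfb)=R(\bfb')$.

(b) If $b_i\le b_{(B)}$, add $B$ copies of $b_i$. This leaves $R$ unchanged and cannot decrease $\Phi_i$, so it cannot decrease $U_i$. A possible block now omits one of these $B+1$ equal bids, so all of them have utility $0$. If $b_i>b_{(B)}$, lower it to $b_{(B)}$, which does not change the $B$-th highest bid, and use the Lipschitz property.

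(c) Raise $b_i$ slightly, keeping it below those $B-1$ bids. Its utility is $0$ by (b), so $x_i(\bfb)=0$ by~\eqref{eq:sandwich}.
\end{proof}

\begin{lemma}[Adding one bid]\label{lem:add}
Let $\bfb$ be congested, and let $\bfb'$ be $\bfb$ with a new user $j$ who bids $v\ge b_{(B)}$. For every set $S$ of between $1$ and $c$ old users,
\[
\sum_{i\in S}\big(U_i(\bfb)-U_i(\bfb')\big)\le R(\bfb')-R(\bfb)\le\gamma\big(v-b_{(B)}-U_j(\bfb')\big).
\]
\end{lemma}
\begin{proof}
The first inequality is $\Phi_S(\bfb)\le\Phi_S(\bfb')$. For the second, let $j$ first bid $b_{(B)}$. By Lemma~\ref{lem:top}, $R$ is unchanged and $U_j=0$. Now raise the bid to $v$ and apply~\eqref{eq:slope}.
\end{proof}

\subsection{UIC + $c$-SCP $\Longrightarrow$ Bounded Confirmation Probability}\label{sec:chain}

Let $u$ be the supremum of $x_i(\bfb)$ over all congested $\bfb$ and all $i$.

\paragraph{Proof of Theorem~\ref{thm:main}(a).}
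Fix a congested $\bfb$, a user $i$, and a number $v$ larger than every bid. For $1\le j\le B$, let $\bfb^{j}$ consist of $(\bfb_{-i},v)$ and $j-1$ further bids $v$. The $j$ users who bid $v$ have a common utility, which we write as $(1-G_j)v$, with $G_j\in[0,1]$. By~\eqref{eq:sandwich} and Lemma~\ref{lem:top}(b),
\begin{equation}\label{eq:ends}
G_1\le1-x_i(\bfb)(1-b_i/v),\qquad G_B=1.
\end{equation}
For $j<B$, apply Lemma~\ref{lem:add} to $\bfb^j$, with $S$ consisting of $m_j$ of the users who bid $v$. This gives
\begin{equation}\label{eq:chain}
m_j(G_{j+1}-G_j)\,v\le R(\bfb^{j+1})-R(\bfb^j)\le\gamma G_{j+1}v,
\qquad\text{so}\qquad G_j\ge\Big(1-\frac{\gamma}{m_j}\Big)G_{j+1}.
\end{equation}
Hence $G_1\ge1-f_1^*$. Letting $v\to\infty$ in~\eqref{eq:ends} shows that $u\le f_1^*$.

Now let $\bfb$ be any bid vector. Add $B$ zero bids, and let user $i$'s true value be $v>b_i$. The resulting vector is congested. Since revenue is at most the total payment, the honest joint utility of the miner and $i$ is at most $uv+\sum_{j\ne i}b_j$. If instead $i$ bids $b_i$ and the miner runs the inclusion rule on $\bfb$, they get at least $\mu(\bfb)+(v-b_i)x_i(\bfb)$. Letting $v\to\infty$, $1$-SCP gives $x_i(\bfb)\le u\le f_1^*$. \qed

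\subsection{UIC + $c$-SCP $\Longrightarrow$ Throughput at Most $K^*$}

We now prove Theorem~\ref{thm:main}(b). If $B=1$ then $f_1^*=0$ and part (a) suffices, so let $B\ge2$. Suppose the TFM has throughput $\tau$, with $n$ and $T$ as in Definition~\ref{def:achieve}.

\paragraph{The hard distributions.}
Fix $\theta\in(0,1)$. For $1\le i\le B-1$, let $q_i=\theta^{B-i}$, and let the $Z_i$ be independent with $\Pr[Z_i=z]=q_i(1-q_i)^z$ for $z=0,1,\dots$. Thus $\E[1+Z_i]=1/q_i$. For integers $t\ge T$ and $0\le r\le B-1$, let $D_{t,r}$ be the distribution of the following bid vector.
\begin{itemize}
\item Users $1,\dots,B-1$ are {\it active}. User $i$ bids $t+1+Z_i$ if $i\le r$, and $t+Z_i$ if $i>r$.
\item They are followed by a {\it floor}, which has $n$ bids of each integer amount in $[T,t]$, in increasing order.
\end{itemize}
All of these vectors are congested and have $b_{(B)}=t$. Set $D_{t,B}=D_{t+1,0}$, and write $\E_{t,r}$ for expectation under $D_{t,r}$. The geometric distribution is memoryless, so for $1\le r\le B-1$ and integrable $\varphi$,
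\begin{equation}\label{eq:memoryless}
\E_{t,r-1}\varphi-\E_{t,r}\varphi=q_r\,\E_{t,r}\big[\varphi(\bfb_{-r},t)-\varphi(\bfb)\big].
\end{equation}
Call the passage from $D_{t,r-1}$ to $D_{t,r}$ {\it step $r$}. The gain of active user $r$ in its own step, and the loss of an active user $i\ne r$ in step $r\le B$, are
\[
z_{t,r}=\E_{t,r}U_r-\E_{t,r-1}U_r=q_r\,\E_{t,r}U_r,\qquad
\ell_t(i,r)=\E_{t,r-1}U_i-\E_{t,r}U_i .
\]
The second expression for $z_{t,r}$ uses $U_r(\bfb_{-r},t)=0$. Put $z_{t,B}=0$.

\begin{claim}\label{clm:steps}
For every integer $t\ge T$:
\begin{enumerate}[label=(\alph*)]
\item $\E_{t,B-1}\,x_r\le z_{t,r}+B\theta$ for $r\le B-1$;
\item $\sum_{i\in S}\ell_t(i,r)\le\gamma(1-z_{t,r})$ for $2\le r\le B$ and $S\subseteq\{1,\dots,r-1\}$ with $1\le|S|\le c$;
\item $\ell_t(i,r)\le\theta$ for $r<i\le B-1$.
\end{enumerate}
\end{claim}
\begin{proof}
(a) Adding $1$ to user $r$'s bid turns $D_{t,r-1}$ into $D_{t,r}$. So $\E_{t,r-1}x_r\le z_{t,r}$ by~\eqref{eq:sandwich}. By~\eqref{eq:memoryless}, each of the steps $r,\dots,B-1$ changes the expectation of $x_r$ by at most $\theta$.

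(b) Let $r<B$, and let $\bfb$ be in the support of $D_{t,r}$. The floor has more than $B$ bids equal to $t$. So in any block formed from $(\bfb_{-r},t)$, user $r$'s bid can be replaced by an unused floor bid. Thus $\Phi_S(\bfb_{-r},t)\le\Phi_S(\bfb)$. With Lemma~\ref{lem:congested} and~\eqref{eq:slope}, this gives
\[
\sum_{i\in S}\big(U_i(\bfb_{-r},t)-U_i(\bfb)\big)\le R(\bfb)-R(\bfb_{-r},t)\le\gamma\big(b_r-t-U_r(\bfb)\big).
\]
Take expectations, multiply by $q_r$, and use~\eqref{eq:memoryless} and $\E_{t,r}[b_r-t]=1/q_r$.

Step $B$ adds $n$ bids equal to $t+1$ to a vector whose active bids are all at least $t+1$. By Lemma~\ref{lem:add}, the first of these costs the users in $S$ at most $\gamma$ in total. After that $b_{(B)}=t+1$, so each remaining one costs them at most $0$.

(c) By~\eqref{eq:memoryless} and Lemma~\ref{lem:top}(b), $\ell_t(i,r)\le q_r\E Z_i\le q_r/q_i\le\theta$.
\end{proof}

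\paragraph{Averaging over time.}
Take an integer $L\ge\theta^{-B}$. Let $\bar x_i$, $\bar z_i$, and $\bar\ell(i,r)$ be the averages of $\E_{t,B-1}x_i$, $z_{t,i}$, and $\ell_t(i,r)$ over $t=T,\dots,T+L-1$, and put $\bar x_B=0$. Under $D_{t,B-1}$ no floor bid is confirmed, by Lemma~\ref{lem:top}(c). Hence $\tau\le\sum_i\bar x_i$. The gains and losses of an active user telescope:
\[
\bar z_i-\sum_{r\ne i}\bar\ell(i,r)=\frac{\E_{T+L,0}U_i-\E_{T,0}U_i}{L}\le\frac1{q_iL}\le\theta.
\]
Together with Claim~\ref{clm:steps}, this yields, for all active $i$ and all $r,S$ as in part (b) of the claim,
\begin{equation}\label{eq:lp}
\bar x_i\le\sum_{r>i}\bar\ell(i,r)+2B\theta,
\qquad
\sum_{i\in S}\bar\ell(i,r)\le\gamma(1-\bar x_r)+B\theta .
\end{equation}

\paragraph{Combining the inequalities.}
Define $w_r=1/(1+\gamma)$ for $r\le c+1$, and $w_{r+1}=(1-\gamma/c)w_r$ for $r\ge c+1$. For $r\ge2$, let $\lambda_r=\frac1{m_{r-1}}\sum_{i<r}w_i$. Then
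\[
\gamma\lambda_r=1-w_r\qquad\text{and}\qquad 0\le w_i\le w_1\le\lambda_r .
\]
Indeed, $\lambda_r=w_1$ for $r\le c+1$, and $\lambda_{r+1}-\lambda_r=w_r/c$ for $r\ge c+1$.

The vector $(w_i/\lambda_r)_{i<r}$ has entries in $[0,1]$, and their sum is the integer $m_{r-1}\le c$. It is therefore a convex combination of indicator vectors of sets of size $m_{r-1}$. Averaging the second inequality of~\eqref{eq:lp} over these sets gives
\[
\sum_{i<r}w_i\bar\ell(i,r)\le(1-w_r)(1-\bar x_r)+O(\theta),
\]
where the hidden constant depends only on $B$. By the first inequality of~\eqref{eq:lp},
\begin{equation}\label{eq:dual}
\sum_{i=1}^{B}w_i\bar x_i\le\sum_{r=2}^B(1-w_r)(1-\bar x_r)+O(\theta).
\end{equation}
The numbers $f_r^*$ satisfy the corresponding equality, because $f_B^*=0$ and $m_{r-1}(f^*_{r-1}-f^*_r)=\gamma(1-f_r^*)$:
\[
\sum_{i=1}^Bw_if_i^*=\sum_{r=2}^B(f_{r-1}^*-f_r^*)\,m_{r-1}\lambda_r=\sum_{r=2}^B(1-w_r)(1-f_r^*).
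\]
Subtracting this from~\eqref{eq:dual} gives $w_1(\bar x_1-f_1^*)+\sum_{r\ge2}(\bar x_r-f_r^*)\le O(\theta)$. By Theorem~\ref{thm:main}(a) we have $\bar x_1\le f_1^*$, and so $\bar x_1-f_1^*\le w_1(\bar x_1-f_1^*)$. Hence $\tau\le\sum_i\bar x_i\le K^*+O(\theta)$. Letting $\theta\to0$ proves Theorem~\ref{thm:main}(b). \qed

\subsection{UIC + $c$-SCP $\Longrightarrow$ Bounded Miner Revenue}

Assume $B\ge2$ and $\gamma>0$, and suppose the TFM has throughput $\tau$ and revenue rate $\rho$. The next two lemmas use the revenue guarantee only on vectors of $n$ equal bids. By Lemma~\ref{lem:top}(a), that special case implies
\begin{equation}\label{eq:ties}
R(\bfb)\ge\rho v\quad\text{whenever $\bfb$ is congested and its $B$ highest bids all equal $v\ge T$.}
\end{equation}

\begin{lemma}\label{lem:largeu}
If $k\in[1,B]$ and $u>f_1(k)$, then $\rho\le V(k)$.
\end{lemma}
\begin{proof}
Choose a congested $\bfb$ and a user $i$ with $x_i(\bfb)>f_1(k)$, and use the notation of Section~\ref{sec:chain}. For large $v$, \eqref{eq:ends} gives $G_1<g_1(k)$. If $G_j<g_j(k)$ and $j+1\le k$, then $\alpha_j=1$, and~\eqref{eq:chain} gives
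\[
(1-\gamma/m_j)\,G_{j+1}\le G_j<g_j(k)=(1-\gamma/m_j)\,g_{j+1}(k).
\]
This forces $G_{j+1}<g_{j+1}(k)$. For $r>k$ we have $G_r\le1=g_r(k)$. So $G_r\le g_r(k)$ for all $r$. By~\eqref{eq:ties}, \eqref{eq:chain}, and the last assertion of Lemma~\ref{lem:one},
\[
\rho v\le R(\bfb^B)\le R(\bfb^1)+\gamma v\sum_{r=2}^BG_r\le o(v)+V(k)\,v.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:smallu}
We have $\rho\le\gamma(B-1+u-\tau)$ and $\rho\le\gamma(B-1+u-\rho)$.
\end{lemma}
\begin{proof}
For $a,t\ge T$ and $\omega=(\omega_2,\dots,\omega_B)\in[0,1]^{B-1}$, consider the bid vector
\[
(a,\ t+\omega_2,\ \dots,\ t+\omega_B,\ \underbrace{T,\dots,T}_{n}).
\]
The revenue $R$ is Lipschitz in the first $B$ coordinates, so by Rademacher's theorem it is differentiable in them almost everywhere. By Fubini's theorem we can fix $\omega$ such that the displayed vector is a point of differentiability for almost every $(a,t)$. Let $h(a,t)$ be its revenue, and let $y=x_2+\dots+x_B$ at this vector. At a point of differentiability, \eqref{eq:sandwich} and~\eqref{eq:slope} give $\partial R/\partial b_r\le\gamma(1-x_r)$. Thus
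\begin{equation}\label{eq:dh}
\partial_th\le\gamma(B-1-y)\quad\text{almost everywhere.}
\end{equation}
By~\eqref{eq:ties} and Lemma~\ref{lem:one},
\begin{equation}\label{eq:boundary}
h(a,a)\ge\rho a-B,\qquad h(a,T)\le o(a).
\end{equation}
For $t>T$, none of the last $n$ bids is confirmed, by Lemma~\ref{lem:top}(c).

\medskip\noindent{\it The first inequality.}
The throughput guarantee gives $y\ge\tau-x_1\ge\tau-u$. Integrating~\eqref{eq:dh} over $t\in[T,a]$ gives $\rho a-o(a)\le\gamma(B-1+u-\tau)(a-T)$ for almost every $a$. Let $a\to\infty$.

\medskip\noindent{\it The second inequality.}
Revenue is at most the total payment, so $h\le p_1+ty+B$. Together with~\eqref{eq:dh}, this gives, almost everywhere,
\begin{equation}\label{eq:ode}
\partial_t(t^\gamma h)=t^{\gamma-1}(t\,\partial_th+\gamma h)\le\gamma t^{\gamma-1}\big((B-1)t+B+p_1\big).
\end{equation}
For fixed $t$, view $U_1$ as a function of $a$. Put $\xi=\min(u,U_1')$ and $\hat p(a)=a\xi(a)-\int_t^a\xi$. By Lemma~\ref{lem:one}, $x_1\le\xi$ almost everywhere and $U_1(a)\ge\int_t^a\xi$. So $p_1\le\hat p$ for almost every $a\ge t$. For $A>t$,
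\begin{equation}\label{eq:pareto}
\int_t^A\hat p(a)\,a^{-2-\gamma}\,da=\int_t^A\xi(a)\Big(a^{-1-\gamma}-\int_a^As^{-2-\gamma}\,ds\Big)da\le ut\int_t^Aa^{-2-\gamma}\,da.
\end{equation}
The last step holds because the bracket is positive, so the integral is largest when $\xi\equiv u$, in which case $\hat p\equiv ut$.

Let $I(A)$ be the integral of $a^{-2-\gamma}\,\partial_t(t^\gamma h)$ over $T<t<a<A$. Integrating first in $t$, and using~\eqref{eq:boundary} and $\gamma>0$, we get
\[
I(A)=\int_T^Aa^{-2-\gamma}\big(a^\gamma h(a,a)-T^\gamma h(a,T)\big)\,da\ge\rho\ln A-O(1).
\]
Integrating first in $a$, and using~\eqref{eq:ode} and~\eqref{eq:pareto}, we get
\[
I(A)\le\int_T^A\gamma t^{\gamma-1}\big((B-1+u)t+B\big)\frac{t^{-1-\gamma}}{1+\gamma}\,dt\le\frac{\gamma(B-1+u)}{1+\gamma}\ln A+O(1).
\]
Letting $A\to\infty$ gives $(1+\gamma)\rho\le\gamma(B-1+u)$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:frontier}, (i) $\Longrightarrow$ (iii).}
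If $B=1$ or $\gamma=0$, nothing is ever confirmed by Theorem~\ref{thm:main}(a). Then $\tau=\rho=0$, and $k=B$ works.

Otherwise, let $\kappa=\max(\tau,\rho)$. Lemma~\ref{lem:smallu} says that $\rho\le\gamma(B-1+u-\kappa)$. If $\rho>K^*$, then this inequality, $u\le f_1(B)$, and~\eqref{eq:V} give $\rho\le V(B)\le K^*$, a contradiction. With Theorem~\ref{thm:main}(b) we conclude that $\kappa\le K^*$. So there is a $k$ with $K(k)=\kappa$.

If $u\le f_1(k)$, then $\rho\le\gamma(B-1+f_1(k)-K(k))=V(k)$. If $u>f_1(k)$, then $\rho\le V(k)$ by Lemma~\ref{lem:largeu}. So we are done if $k$ is admissible. If it is not, continuity gives $k'\in(k,B]$ with $V(k')=K(k')\ge\kappa$, and $k'$ works. \qed

\section{Analysis of the Random-Supply Second-Price Auction}

\begin{theorem}\label{thm:mech}
For every admissible $k$, the random-supply second-price auction is a valid TFM, and it satisfies UIC, MIC, and $c$-SCP under $\gamma$-strict utility. It has throughput $K(k)$ and revenue rate $V(k)$.
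\end{theorem}

This gives the implication (iii) $\Longrightarrow$ (ii) of Theorem~\ref{thm:frontier}, and (ii) $\Longrightarrow$ (i) is immediate. Taking $k=B$ gives the last assertion of Theorem~\ref{thm:main}. We now verify each property.

\paragraph{Validity and guarantees.}
We must check that $\mu\le\Pi$. This is trivial if $B=1$. Otherwise, in~\eqref{eq:d} we have $d_j\ge0$ when $j\le k-1$ and $d_j\le0$ when $j\ge k$, and at most one index lies in between. So there is a $j_0\in\{0,\dots,B-1\}$ with $d_j\ge0$ for $j\le j_0$ and $d_j\le0$ for $j>j_0$. Since the bids are sorted,
\[
\Pi-\mu=\sum_jd_jb_{j+1}\ge b_{j_0+1}\sum_jd_j=b_{j_0+1}\big(K(k)-V(k)\big)\ge0.
\]
On a full block, the expected number of confirmed bids is $\sum_rf_r=K(k)$, and $\mu\ge V(k)\,b_B$.

\paragraph{UIC.}
The draw of $J$ is independent of the bids. Given $J=j\ge1$, let $\beta$ be the $j$-th highest bid of the other users, or $0$ if there is none. A truthful user of value $v$ gets $\max(0,v-\beta)$. Under any deviation, its real transaction is either unconfirmed or pays at least $\beta$, and its fake bids contribute at most $0$. Given $J=0$, no strategy has positive utility.

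\paragraph{MIC and $c$-SCP.}
Consider the miner together with at most $c$ users, possibly none. We write the coalition's utility as an integral over price levels, and show that honest behavior maximizes the integrand at every level.

Set $f_0=1$, and $f_N=0$ for $N>B$. For integers $N\ge0$ and $0\le s\le\min(c,N)$, define
\[
P(N)=\gamma\sum_{r=2}^{\min(N,B)}g_r,\qquad H(N,s)=P(N)+sf_N.
\]
For $1\le N<B$ we have $s(f_N-f_{N+1})\le m_N(f_N-f_{N+1})\le\gamma g_{N+1}$. Therefore
\begin{equation}\label{eq:H}
H(N,s)\le H(N+1,s),\qquad\text{and for $s<c$,}\qquad H(N,s)+f_{N+1}\le H(N+1,s+1).
\end{equation}
Both statements also hold, with equality, when $N=0$ or $N\ge B$.

Fix any strategy. By averaging, we may assume that it yields a single block $b_1\ge\dots\ge b_B$. Coalition bids left out of the block contribute at most $0$. For $t\ge0$, let $N=N(t)$ be the number of bids in the block that exceed $t$. The expected revenue is $\int_0^\infty P(N(t))\,dt$. The expected payment of rank $r$ is
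\[
\sum_{j=r}^{B-1}(f_j-f_{j+1})\,b_{j+1}=\int_0^{b_r}\big(f_r-f_{N(t)}\big)\,dt.
\]
So a coalition bid of rank $r$ and true value $v$ contributes the integral over $t$ of
\[
f_r\mathbf 1[t<v]-(f_r-f_N)\mathbf 1[t<b_r]-\gamma g_r\mathbf 1[v\le t<b_r].
\]
At a fixed level $t$, this expression vanishes except in three cases.
\begin{enumerate}
\item If $t<v$ and $t<b_r$, it equals $f_N$.
\item If $b_r\le t<v$, it equals $f_r$, and here $r>N$.
\item If $v\le t<b_r$, then $r\le N$, and it equals $-(g_N-g_r)-\gamma g_r\le-\gamma g_N$.
\end{enumerate}
Let $s_1,s_2,s_3$ count the coalition's included bids in the three cases. Let $s\le c$ be the number of colluding users whose value exceeds $t$, and let $e$ be the number of other users whose bid exceeds $t$. Fake bids have value $0$, so $s_1+s_2\le s$. Put $N'=N-s_3$; then $s_1\le N'\le s_1+e$. Since $g_r$ is nondecreasing in $r$, the revenue term $P(N)$ and the contributions in case 3 add up to at most $P(N')$. Since $f_r$ is nonincreasing in $r$, the coalition's whole integrand is at most
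\[
P(N')+s_1f_{N'}+\sum_{j=1}^{s_2}f_{N'+j}\ \le\ H(N'+s_2,\,s_1+s_2)\ \le\ H(e+s,\,s).
\]
Here we used~\eqref{eq:H} and the fact that $H$ is nondecreasing in its second argument.

Under honest behavior, cases 2 and 3 do not occur, excluded bids cost nothing, and $N=\min(B,e+s)$. If $e+s<B$ then $s_1=s$, and otherwise $f_N=0$. In both cases the integrand is exactly $H(e+s,s)$. This proves Theorem~\ref{thm:mech}. \qed

\paragraph{Proof of Corollary~\ref{cor:welfare}.}
Assume $B\ge2$ and $\gamma>0$, since otherwise nothing can be confirmed and the claims are trivial. On a congested vector of equal bids every user has utility $0$, so welfare equals revenue. A welfare ratio $\lambda$ therefore gives~\eqref{eq:ties} with $\rho=\lambda B$. Lemma~\ref{lem:smallu}, with $\tau=0$ and $u\le1$, gives $\lambda\le\gamma/(1+\gamma)$.

Conversely, run our auction with $k=B$ and any $c\ge B-1$. Then $m_j=j$ for all $j<B$, so the auction does not depend on $c$, and it is $c$-SCP for every $c$. Every $d_j$ is zero, so nothing is burnt and $K(B)=V(B)$. By~\eqref{eq:V}, $K(B)=\gamma(B-g_1)/(1+\gamma)$. The expected welfare is $\sum_rf_rb_r$, which is at least $\frac{K(B)}B\sum_rb_r$ by Chebyshev's sum inequality. Finally,
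\[
g_1=\prod_{j=1}^{B-1}\Big(1-\frac\gamma j\Big)\le\exp\Big(-\gamma\sum_{j=1}^{B-1}\frac1j\Big)\le B^{-\gamma},
\]
and $g_1=0$ when $\gamma=1$. \qed

\section{Conclusion and Open Questions}

The finite-block impossibility is the endpoint $\gamma=0$ of an exact tradeoff. For any fixed $\gamma>0$ and $c$, incentive compatibility costs only a bounded number of slots. Its lasting cost is in welfare, whose optimal ratio tends to $\gamma/(1+\gamma)$ as blocks grow. Some questions remain.
\begin{itemize}
\item Our throughput and revenue bounds are exact, but for $\gamma<1$, Corollary~\ref{cor:welfare} determines the welfare ratio only up to a factor $1-B^{-1-\gamma}$. What is its exact value for small $c$?
\item The impossibility proofs use arbitrarily large bids. What is the frontier when values have a known upper bound?
\item Like the burning second-price auction, our mechanisms assume transactions of equal size and trusted on-chain randomness. What is achievable when sizes differ, or when the miner can slightly bias the coins?
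\end{itemize}

\end{document}
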